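\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\mathfrak g_\bullet}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\bg}{{\beta\gamma}}
\newcommand{\ag}{{\alpha\gamma}}
\newcommand{\abg}{{\alpha\beta\gamma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Normal forms and deformations of schemes]
{Bernoulli numbers, normal forms\\ and deformations of schemes}
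\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ran's theorem that the Jacobi--Bernoulli
cohomology of the tangent semi-simplicial Lie algebra classifies the
infinitesimal deformations of a scheme over $\C$ without vector fields.
Deformations and homomorphisms from the deformation ring are both
identified with one set, that of gluing data in normal form.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Overview}

A deformation of a scheme $X$ over $\C$ is obtained by deforming the
members of an open covering and gluing the results. Ran \cite{R1,R2}
organizes this process by a semi-simplicial Lie algebra (SELA) $\T_X$,
to which he attaches a Jacobi--Bernoulli complex $J_X$ and a ring
$R_X=\C\oplus H^0(J_X)^*$. His main theorem \cite[Thm.~3.1]{R1} says
that if $H^0(\T_X)=0$, then for every local artin $\C$-algebra $S$
\[
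\{\text{flat deformations of $X$ over $S$}\}/\simeq
\quad\longleftrightarrow\quad \Hom_{\rm loc}(R_X,S).
\]
Our purpose is to prove this from scratch, including the construction
of $\T_X$ and $J_X$.

The argument in \cite{R1} is an outline: for instance, $J$ is written
out only for ungraded Lie algebras, and the lemma describing
$\Hom_{\rm loc}(R_X,S)$ is stated without proof (it is taken up again
in \cite{R2}). The simplest complete route we know in the literature
combines four theories. A tangent differential graded Lie algebra
(dgla) is obtained from a model structure on presheaves or diagrams of
algebras \cite{H3,MM}. The Jacobi--Bernoulli differential, in the form
of an $L_\infty$ structure, is obtained by homotopy transfer from the
Thom--Whitney dgla \cite{FMM}. Maurer--Cartan elements of that dgla
are compared with gluing data by descent of Deligne groupoids
\cite{H1}, in the version that allows negative degrees \cite{FIM,ILM}.
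Finally, the ring comes from the relation between deformations and Lie
algebra homology \cite{HS,H2}.

None of these is used below. In their place we have three short
arguments. First, the differential of $J$ is \emph{defined} by three
gluing equations, and $d^2=0$ follows by squaring them (\S1.3). Second,
and this is the main point, we fix a linear complement $W$ to the
$1$-coboundaries of the standard complex of the SELA. Each class of
gluing data has exactly one member in $W\otimes\m_S$ (\S1.4). The same
$W$ exhibits $H^0(J)$ as a kernel, so that a homomorphism to $S$
\emph{is} a gluing datum in $W\otimes\m_S$ (\S1.5). Thus no descent
theorem, homotopy or obstruction theory is needed. Third, we index a
free resolution of $\OO_X$ by flags of affine open sets. Then
derivations restrict to open subsets tautologically, and every lifting
problem is solved one variable at a time (\S2). We need neither
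separatedness nor finiteness of $X$.

Several ingredients are borrowed. The gluing equations are those of
\cite{R2}, with the extra term on triple overlaps used in \cite{FIM},
which is also the source of the equivalence relation on their
solutions. In universal form they are the Lie models of the interval
\cite{LS} and the triangle \cite{BFMT}, and \S1.3 adapts those models.
The complement $W$ is Kuranishi's slice, familiar for a single dgla
\cite{GM}. The resolution is a variant of those of Tate \cite{T} and
Palamodov \cite{P}, as in \cite{MM}, and the idea of a presheaf of
derivation algebras is in \cite{H3}. What we add is the use of the
slice directly on a SELA and its Jacobi--Bernoulli complex, and the
elementary construction of the presheaf.

A word is needed on the meaning of $\T_X$. In \cite{R1} it is defined
up to weak equivalence, through a representative whose bracket and
coface maps are only indicated. We do not verify that particular
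construction. We prove the theorem for \emph{every} SELA with the
local properties asserted for it there (Definition~\ref{tangent}), and
we construct such a SELA in full. All of them give the same ring.

\section{The Jacobi--Bernoulli complex and its ring}

Throughout, $(S,\m)$ is a local artin $\C$-algebra with residue field
$\C$. Induction on the length of a finite $S$-module $M$ shows that,
for any complex $L$ of flat $S$-modules,
\begin{equation}\label{length}
H^i(L/\m L)=0\quad\Longrightarrow\quad H^i(L\otimes_SM)=0.
\end{equation}

\subsection{SELA}
Fix a totally ordered index set. A SELA $\gb$ consists of a dgla
$(\g_T,\partial)$ for each set $T$ of one, two or three indices, and
transitive restriction homomorphisms $\g_T\to\g_{T'}$ for $T\subset T'$.
(As in \cite[\S1.3]{R1}, larger simplices are discarded.) We omit
restrictions from the notation, and always take $\alpha<\beta<\gamma$.
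The \emph{standard complex} $(K,\delta)$ is
\begin{gather*}
K^i=\prod\g_\alpha^i\times\prod\g_\ab^{i-1}\times\prod\g_\abg^{i-2},\\
(\delta y)_\alpha=\partial y_\alpha,\qquad
(\delta y)_\ab=y_\beta-y_\alpha-\partial y_\ab,\\
(\delta y)_\abg=y_\bg-y_\ag+y_\ab+\partial y_\abg ,
\end{gather*}
and $H^i(\gb)$ means $H^i(K)$.

\subsection{Bernoulli numbers}
Let $\h$ be a nilpotent or pronilpotent graded Lie algebra and $\nabla$
a continuous derivation of degree $1$, not necessarily of square zero.
Adjoin to $\h$ the derivations $\nabla$ and
$\nabla^2=\frac12[\nabla,\nabla]$. For $D=\nabla+\phi$ with
$\phi\in\h^1$, put
\[
D^2=\tfrac12[D,D]=\nabla^2+\nabla\phi+\tfrac12[\phi,\phi].
\]
The group $\exp\h^0$, whose product is given by the
Baker--Campbell--Hausdorff (BCH) series, acts on the enlarged algebra
by the automorphisms $e^a\cdot Y=e^{\ad a}Y$. The generating function
$C(t)=t/(e^t-1)$ of the Bernoulli numbers is an invertible power
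series, and $[a,Y]=C(\ad a)(e^a\cdot Y-Y)$. Together with
$C(t)+t=C(-t)$, this gives
\begin{align}
e^a\cdot Y=Y&\iff [a,Y]=0,\label{fix}\\
e^\psi\cdot(\nabla+\phi')=\nabla+\phi&\iff
\nabla\psi=C(-\ad\psi)\phi'-C(\ad\psi)\phi.\label{bern}
\end{align}

\subsection{The complex}
Let $J=\bigoplus_{n\ge1}\Sym^n(K[1])$ be the graded symmetric coalgebra
without counit, and $F_nJ$ the sum of its first $n$ summands. We use
its standard universal properties (cf.\ \cite[App.~B]{Q}). Composition
with the projection $p:J\to K[1]$ identifies coderivations $d$ of $J$
with linear maps $J\to K[1]$. It identifies degree $0$ coalgebra maps
$f:\m^*\to J$ with elements $x\in K^1\otimes\m$, where $f=e^x-1$.
Moreover $df=0$ if and only if $pdf=0$.

Each $\Hom(J,\g_T)$ is a graded Lie algebra under convolution. It is
pronilpotent, since a bracket of $n+1$ elements vanishes on $F_nJ$. The
components of $p$ are elements
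\[
\phi_\alpha\in\Hom(J,\g_\alpha)^1,\quad
\psi_\ab\in\Hom(J,\g_\ab)^0,\quad
\eta_\abg\in\Hom(J,\g_\abg)^{-1}.
\]
A coderivation $d$ of degree $1$ gives a derivation
$\nabla u=\partial u-(-1)^{|u|}ud$ of each of these algebras, and
$\nabla^2u=-ud^2$. Put $D_\alpha=\nabla+\phi_\alpha$ and consider the
\emph{gluing equations}
\begin{equation}\label{glue}
D_\alpha^2=\nabla^2,\qquad
e^{\psi_\ab}\cdot D_\beta=D_\alpha,\qquad
e^{-\psi_\ag}e^{\psi_\ab}e^{\psi_\bg}=e^{-[D_\gamma,\eta_\abg]}.
\end{equation}
By \eqref{bern} they can be rewritten as
\begin{equation}\label{solved}
\begin{aligned}
\nabla\phi_\alpha&=-\tfrac12[\phi_\alpha,\phi_\alpha],\\
\nabla\psi_\ab&=C(-\ad\psi_\ab)\phi_\beta-C(\ad\psi_\ab)\phi_\alpha,\\
\nabla\eta_\abg&=-\log(e^{-\psi_\ag}e^{\psi_\ab}e^{\psi_\bg})
 -[\phi_\gamma,\eta_\abg].
\end{aligned}
\end{equation}
The right sides do not involve $d$, so these equations prescribe $pd$.
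Hence exactly one coderivation $d$ satisfies them. The pair $(J,d)$,
which is functorial in $\gb$, is the \emph{Jacobi--Bernoulli complex}.

\begin{thm}\label{complex}
We have $d^2=0$, and $F_nJ/F_{n-1}J=\Sym^n(K[1])$ as complexes.
\end{thm}

\begin{proof}
An odd element commutes with its square. By the first equation in
\eqref{glue}, $\nabla^2$ therefore commutes with both $\nabla$ and
$D_\alpha$, so $\nabla^2\phi_\alpha=0$. Squaring the second equation
gives $e^{\psi_\ab}\cdot\nabla^2=\nabla^2$, so $\nabla^2\psi_\ab=0$ by
\eqref{fix}. The second equation also shows that the left side of the
third fixes $D_\gamma$. By \eqref{fix} again,
$0=[D_\gamma,[D_\gamma,\eta_\abg]]=\nabla^2\eta_\abg$.
Thus $pd^2=0$, and since $d^2$ is a coderivation, $d^2=0$. On $F_1J$
all brackets vanish and \eqref{solved} reads $d=-\delta$, which gives
the second assertion.
\end{proof}

Up to sign conventions, the three lines of \eqref{solved} are the
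Jacobi, Bernoulli and BCH components of the differential in \cite{R1}.
The term $[\phi_\gamma,\eta_\abg]$ is not listed there, but it is
needed for $d^2=0$.

The comultiplication makes $R(\gb)=\C\oplus H^0(J)^*$ a local ring, the
\emph{deformation ring}. Its local homomorphisms to $S$ are understood
to be continuous, i.e.\ given by elements of $H^0(J)\otimes\m$, like
the classifying maps of \cite{R1}. In the situation of the main
theorem this is automatic if $\dim H^1(\gb)<\infty$
(Remark~\ref{cont}).

\subsection{Gluing data and normal forms}
A \emph{gluing datum} over $S$ is an element
$x=(\phi,\psi,\eta)\in K^1\otimes\m$ which satisfies \eqref{glue} in
the algebras $\g_T\otimes\m$, with $\nabla=\partial$.

Let $\g$ be a dgla and $D\in\partial+\g^1\otimes\m$, with $D^2=0$. The
elements $e^{[D,b]}$, for $b\in\g^{-1}\otimes\m$, fix $D$. We call them
\emph{inner} automorphisms of $D$. For $a,z\in\g^0\otimes\m$ with
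$[D,z]=0$ we have
\begin{equation}\label{inner}
[[D,b],z]=[D,[b,z]],\qquad
e^ae^{[D,b]}e^{-a}=e^{[e^a\cdot D,\;e^a\cdot b]}.
\end{equation}
So inner automorphisms form a group, and conjugation preserves the
property of being inner. Gluing data $x,x'$ are \emph{equivalent} if
\begin{equation}\label{equiv}
D'_\alpha=e^{a_\alpha}\cdot D_\alpha,\qquad
e^{\psi'_\ab}=e^{a_\alpha}e^{\psi_\ab}e^{-a_\beta}\,e^{[D'_\beta,b_\ab]}
\end{equation}
for some $a_\alpha\in\g_\alpha^0\otimes\m$ and
$b_\ab\in\g_\ab^{-1}\otimes\m$. By \eqref{inner} this is an equivalence
relation, and each $e^{a_\alpha}$ may be multiplied on the right by an
inner automorphism of $D_\alpha$ at the cost of changing $b$.

\begin{lem}\label{move}
Let $x$ be a gluing datum and $y=(a,b,c)\in K^0\otimes\m^n$, $n\ge1$.
There is a gluing datum $x'=y*x$ satisfying \eqref{equiv}, with
$y*x\equiv x-\delta y\pmod{\m^{n+1}}$.
\end{lem}

\begin{proof}
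We apply $a$, $b$ and $c$ in turn, so we may suppose that only one of
them is nonzero. Define $\phi',\psi'$ by \eqref{equiv}. The first two
gluing equations hold, and modulo $\m^{n+1}$
\[
\phi'_\alpha\equiv\phi_\alpha-\partial a_\alpha,\qquad
\psi'_\ab\equiv\psi_\ab+a_\alpha-a_\beta+\partial b_\ab.
\]
It remains to define $\eta'$. For $a$, take
$\eta'_\abg=e^{a_\gamma}\cdot\eta_\abg$. For $c$, take
$\eta'_\abg=\eta_\abg-[D_\gamma,c_\abg]$. For $b$, we have
\[
e^{-\psi'_\ag}e^{\psi'_\ab}e^{\psi'_\bg}=
e^{-[D_\gamma,b_\ag]}\,e^{-[D_\gamma,\eta_\abg]}\,
e^{[D_\gamma,\,e^{-\psi_\bg}\cdot b_\ab]}\,e^{[D_\gamma,b_\bg]}.
\]
Every nonlinear term in the BCH series of the right side involves $b$.
By \eqref{inner} it is of the form $[D_\gamma,v]$ with
$v\equiv0\pmod{\m^{n+1}}$. So the product is
$e^{-[D_\gamma,\eta'_\abg]}$ with
$\eta'_\abg\equiv\eta_\abg-b_\bg+b_\ag-b_\ab$.
\end{proof}

For the rest of \S1 we assume
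\begin{equation}\label{hyp}
H^i(\g_T)=0\ \text{ for all $T$ and all $i<0$},\qquad H^0(K)=0,
\end{equation}
and we fix a decomposition $K^1=\delta K^0\oplus W$ of vector spaces.
A gluing datum is \emph{normal} if it lies in $W\otimes\m$.

\begin{prop}\label{normal}
Every gluing datum is equivalent to exactly one normal gluing datum.
\end{prop}

\begin{proof}
Suppose the component of $x$ in $\delta K^0\otimes\m$ vanishes modulo
$\m^n$. It is then $\delta y$ for some $y\in K^0\otimes\m^n$, and the
corresponding component of $y*x$ vanishes modulo $\m^{n+1}$. As $\m$
is nilpotent, this proves existence.

Now let $x,x'$ be normal and equivalent. We show by induction on $n$
that $x\equiv x'\pmod{\m^n}$ and that \eqref{equiv} holds with some
$a\equiv0\pmod{\m^n}$. The case $n=1$ is trivial. Assume the claim for
$n$.

By \eqref{equiv}, $b_\ab$ is a cocycle for $[D'_\beta,-]$ modulo
$\m^n$. By \eqref{hyp} and \eqref{length}, with $M=\m/\m^n$, it is a
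coboundary modulo $\m^n$. Subtracting a coboundary does not affect
\eqref{equiv}, so we may assume $b\equiv0\pmod{\m^n}$. The datum
$x''=(a,b,0)*x$ has the same $\phi$ and $\psi$ as $x'$, and
$x''\equiv x'\pmod{\m^n}$. By the third gluing equation,
$[D'_\gamma,\eta''_\abg-\eta'_\abg]=0$. Since $H^{-1}(\g_\abg)=0$, it
follows that $\eta''-\eta'\equiv\partial c\pmod{\m^{n+1}}$ for some
$c\equiv0\pmod{\m^n}$. Hence
\[
x-x'\equiv\delta(a,b,c)\pmod{\m^{n+1}}.
\]
The left side is in $W\otimes\m$ and the right side is in
$\delta K^0\otimes\m$, so both vanish modulo $\m^{n+1}$. Since
$H^0(K)=0$, we get $a_\alpha\equiv\partial u_\alpha\pmod{\m^{n+1}}$
with $u_\alpha\in\g_\alpha^{-1}\otimes\m^n$. Replacing $e^{a_\alpha}$
by $e^{a_\alpha}e^{-[D_\alpha,u_\alpha]}$ completes the induction.
\end{proof}

\subsection{Homomorphisms from the deformation ring}

\begin{prop}\label{points}
The rule $x\mapsto[e^x-1]\in H^0(J)\otimes\m$ is a bijection, natural
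in $S$, from normal gluing data to local homomorphisms $R(\gb)\to S$.
\end{prop}

\begin{proof}
By \eqref{hyp}, $H^i(K)=0$ for all $i\le0$. So the inclusion of
\[
K'=(W\to K^2\to K^3\to\cdots)
\]
in $K$ is a quasi-isomorphism. The subcoalgebra
$J'=\bigoplus_{n\ge1}\Sym^n(K'[1])$ lies in degrees $\ge0$. Hence $pd$
maps it into $K^{\ge2}\subset K'$, and $J'$ is a subcomplex of $J$. By
Theorem~\ref{complex} and the K\"unneth formula, $J'\to J$ is a
quasi-isomorphism on each $F_n/F_{n-1}$, hence is a quasi-isomorphism.
As $J'$ has no term of degree $-1$, we find that $H^0(J)$ is the
subcoalgebra
\[
Z=\ker d\cap\textstyle\bigoplus_{n\ge1}\Sym^nW.
\]
A local homomorphism $R(\gb)\to S$ is the transpose of a coalgebra map
$\m^*\to Z$, that is, of a map $f=e^x-1$ with $x\in W\otimes\m$ and
$pdf=0$.

Composition with $f$ is a Lie homomorphism
$\Hom(J,\g_T)\to\g_T\otimes\m$. It takes the components of $p$ to those
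of $x$, and $\nabla u$ to $\partial(uf)-(-1)^{|u|}udf$. Applying it to
\eqref{solved}, we see that $pdf=0$ exactly when $x$ is a gluing datum.
\end{proof}

\begin{rem}\label{cont}
The space of primitive elements of $Z$ is $H=Z\cap W\simeq H^1(K)$. A
projection $W\to H$ gives a coalgebra map
$Z\to\bigoplus_{n\ge1}\Sym^nH$, which is injective on primitives and
hence injective. If $\dim H=r<\infty$, then $R(\gb)$ is therefore a
topological quotient of $\C[[t_1,\dots,t_r]]$, and all its local
$\C$-algebra homomorphisms to $S$ are continuous. If $\dim H=\infty$,
continuity has to be imposed: otherwise every element of $H^{**}$, and
not only of $H$, would give a homomorphism to the dual numbers.
\end{rem}

\section{Tangent SELA}

Let $X$ be a scheme over $\C$. We regard a flat deformation of an open
set $V\subset X$ as a sheaf of $S$-algebras on $V$. Morphisms of
deformations reduce to the identity modulo $\m$. They are isomorphisms,
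because a map of flat $S$-modules which is bijective modulo $\m$ is
bijective.

\subsection{Local properties}
The \emph{gauge groupoid} of a dgla $\g$ over $S$ has as objects the
$D\in\partial+\g^1\otimes\m$ with $D^2=0$, and as arrows $D\to D'$ the
$e^a\in\exp(\g^0\otimes\m)$ with $e^a\cdot D=D'$.

\begin{defn}\label{tangent}
A dgla $\g$ \emph{controls} $V$ if it is acyclic in negative degrees
and is equipped with functors $D\mapsto V^D$, compatible with change of
$S$, from its gauge groupoids to deformations of $V$, such that
\begin{itemize}
\item[(a)] every deformation is isomorphic to some $V^D$;
\item[(b)] every morphism $V^D\to V^{D'}$ comes from an arrow $D\to D'$;
\item[(c)] an arrow $D\to D$ induces the identity exactly when it is
inner.
\end{itemize}
Let $(X_\alpha)$ be an open covering of $X$, and put
$X_T=\bigcap_{\alpha\in T}X_\alpha$. A \emph{tangent SELA} of $X$ is a
SELA in which each $\g_T$ controls $X_T$, compatibly with restriction.
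That is, for $T\subset T'$ there are natural, transitive
identifications $X_T^D|_{X_{T'}}=X_{T'}^D$.
\end{defn}

These are the properties stated in \cite[\S\S2.1, 3.1]{R1} for an
affine covering, with uniqueness of the arrow in (b) understood up to
inner automorphisms. We now construct a SELA that has them.

\subsection{Flags and resolutions}
A \emph{flag} in $V$ is a finite nonempty set $s$ of affine open subsets
of $V$, totally ordered by inclusion. Let $U_s$ be its smallest member
and $A_s=\OO_X(U_s)$. For $s\subset t$ there is a restriction map
$A_s\to A_t$.

A deformation of $V$ amounts to a diagram $(\A_s)$ of flat
$S$-algebras, indexed by the flags in $V$, with reduction $(A_s)$.
Indeed, a deformation gives such a diagram by taking sections over
$U_s$. Conversely, in such a diagram the maps $\A_{\{U_s\}}\to\A_s$ are
bijective modulo $\m$, hence bijective. So the flags $\{U\supset U'\}$
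give maps $\A_{\{U\}}\to\A_{\{U'\}}$. These determine the diagram, and
the flags with three members show that they are transitive. Each gives
a morphism of deformations of $U'$, and so identifies
$\Spec\A_{\{U'\}}$ with the open part of $\Spec\A_{\{U\}}$ over $U'$.
Since the affine open sets form a basis, these schemes glue to a
deformation of $V$. The two constructions are inverse equivalences and
commute with shrinking $V$.

Next we choose disjoint sets $E_s$ of variables of degree $\le0$, one
set for each flag in $X$, and form the free graded-commutative algebras
\[
B_s=\C[E_r: r\subset s].
\]
We give them differentials $\partial$ and augmentations $B_s^0\to A_s$,
compatible with the inclusions $B_s\subset B_t$, as follows. In degree
$0$, let $E_s$ contain one variable for each member of a generating set
of $A_s$. Suppose the variables of degree $>-n$ have been chosen for
all flags, so that the complexes
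\[
B_s^{1-n}\to\cdots\to B_s^0\to A_s\to0
\]
are defined. For each cycle $z\in B_s^{1-n}$ of this complex, put in
$E_s$ a variable $w$ of degree $-n$ with $\partial w=z$. By
construction, $B_s$ is a resolution of $A_s$.

\subsection{Open sets: tangent dgla}
Let $\T(V)$ be the dgla of families of graded derivations of the $B_s$,
for $s$ a flag in $V$, compatible with the inclusions $B_s\subset B_t$.
Its differential is $[\partial,-]$. Forgetting flags makes $\T$ a
presheaf of dglas on $X$.

A compatible family of $S$-linear derivations or algebra endomorphisms
of the $B_s\otimes S$ is given by choosing, for each $s$ and each
$w\in E_s$, an \emph{arbitrary} value of the right degree in
$B_s\otimes S$. Taking logarithms shows that $\exp(\T(V)^0\otimes\m)$
consists of all families of graded algebra endomorphisms that reduce to
the identity.

\begin{prop}\label{control}
The dgla $\T(V)$ controls $V$, compatibly with restriction. Thus
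$T\mapsto\T(X_T)$ is a tangent SELA, for any open covering of $X$.
\end{prop}

\begin{proof}
Let $D$ be an object of the gauge groupoid. By \eqref{length},
$(B_s\otimes M,D)$ is exact in negative degrees for every finite
$S$-module $M$. So $(B_s\otimes S,D)$ is an $S$-free resolution of its
$H^0$, which we call $\A^D_s$, and $\Tor^S_1(\A^D_s,M)=0$. Hence
$(\A^D_s)$ is a flat diagram with reduction $(A_s)$. This defines
$V^D$, functorially in $D$, $S$ and $V$. By \eqref{length}, both the
augmented complex
\[
L^D_s:\quad\cdots\to B_s^{-1}\otimes S\xrightarrow{D}B_s^0\otimes S
\xrightarrow{\pi}\A^D_s\to0
\]
and its subcomplex $\m L^D_s$ are exact.

Each construction below defines a family on the variables $w\in E_s$ by
descending induction on their degree. This is possible because $Dw$
involves only variables of degree greater than that of $w$.

(a) Let $(\A_s)$ be a deformation. Lift the augmentations to compatible
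homomorphisms $\pi:B_s^0\otimes S\to\A_s$. Suppose $\partial$ has been
lifted to $D$ on the variables of degree $>-n$, so that
\[
L:\quad B_s^{1-n}\otimes S\to\cdots\to B_s^0\otimes S\to\A_s\to0
\]
is a complex. Away from the left end $L/\m L$ is exact, and hence so is
$\m L$, by \eqref{length}. Every cycle at the left end of $L/\m L$
therefore lifts to a cycle of $L$. For $w$ of degree $-n$, let $Dw$ be
such a lift of $\partial w$. In the end $D^2=0$, and $\pi$ induces a
morphism of deformations $(\A^D_s)\to(\A_s)$.

(b) Given $f:V^D\to V^{D'}$, we seek an algebra endomorphism $u$ with
$\pi'u=f\pi$ and $D'u=uD$, of the form $u(w)=w+h_w$ with
$h_w\in B_s\otimes\m$. The conditions are
\[
\pi'h_w=f\pi w-\pi'w\quad(\deg w=0),\qquad
D'h_w=u(Dw)-D'w\quad(\deg w<0).
\]
The right sides vanish modulo $\m$, and by induction they are cycles of
$L^{D'}_s$. So $h_w$ exists, by exactness of $\m L^{D'}_s$.

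(c) Let $\theta\in\T(V)^i\otimes\m$, with $i\le0$ and $[D,\theta]=0$.
If $i=0$, assume also $\pi\theta=0$. We claim that $\theta=[D,b]$ for
some $b\in\T(V)^{i-1}\otimes\m$. We have to solve
\[
D\,b(w)=\theta(w)-(-1)^ib(Dw).
\]
If $i=\deg w=0$, the right side is killed by $\pi$. Otherwise it has
negative degree, and $D$ takes it to $(-1)^i(\theta-[D,b])(Dw)$, which
is zero by induction. So exactness of $\m L^D_s$ gives $b(w)$.

Now if $e^a$ fixes $D$ and induces the identity on $V^D$, then its
logarithm $a$ commutes with $D$ and induces zero. By the claim, $e^a$
is inner. Conversely, $[D,b]$ induces zero on cohomology. This proves
(c). Finally, the same recursion in the exact complexes $B_s\to A_s$,
with $D=\partial$, shows that $H^i(\T(V))=0$ for $i<0$.
\end{proof}

\begin{rem}
To compare with \cite[\S2.1]{R1}, let $V$ be closed in an affine space
$P$, and take the coordinates of $P$ as the degree $0$ variables of the
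flag $\{V\}$. Then $B=B_{\{V\}}$ is an $\OO(P)$-free resolution of
$\OO(V)$. A derivation of $B$ is the sum of an element of
$T_P\otimes_{\OO(P)}B$ and an $\OO(P)$-linear endomorphism killing $1$.
These are the two summands of Ran's mapping cone. We do not use this
comparison.
\end{rem}

\section{Deformations of schemes}

\subsection{Classification}
Let $\T_X=\gb$ be any tangent SELA of $X$, for instance that of
Proposition~\ref{control}, and put $R_X=R(\gb)$.

A gluing datum $x$ gives deformations $X_\alpha^{D_\alpha}$ and
isomorphisms
\[
e^{\psi_\ab}:X_\ab^{D_\beta}\to X_\ab^{D_\alpha}.
\]
By (c), the third equation in \eqref{glue} implies the cocycle
condition for these. So they glue to a deformation $X^x$ of $X$.

Every deformation arises in this way up to isomorphism. Indeed, (a)
gives $D_\alpha$ representing its restriction to $X_\alpha$, then (b)
gives $\psi_\ab$ representing the transition maps, and then (c) and the
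cocycle condition give $\eta_\abg$.

An isomorphism $X^x\to X^{x'}$ is a family of morphisms
$X_\alpha^{D_\alpha}\to X_\alpha^{D'_\alpha}$ commuting with the
transition maps. By (b) these morphisms come from arrows
$e^{a_\alpha}$, and by (c) they commute with the transition maps
exactly when \eqref{equiv} holds for some $b$. So $X^x\simeq X^{x'}$ if
and only if $x$ and $x'$ are equivalent.

\begin{thm}[Ran]\label{main}
Let $X$ be a scheme over $\C$ with $H^0(\T_X)=0$. Isomorphism classes
of flat deformations of $X$ over a local artin $\C$-algebra $S$
correspond bijectively, and naturally in $S$, to local homomorphisms
$R_X\to S$.
\end{thm}

\begin{proof}
We have just identified isomorphism classes of deformations with
equivalence classes of gluing data. Condition \eqref{hyp} holds, so by
Proposition~\ref{normal} these classes correspond to normal gluing
data. By Proposition~\ref{points}, normal gluing data correspond to
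local homomorphisms $R_X\to S$.
\end{proof}

\subsection{Independence of choices}
Apply (b) and (c) to $D=\partial$ over the dual numbers. They identify
$H^0(\g_T)$ with the automorphism group of a first order deformation of
$X_T$, i.e.\ with the derivations of $\OO_{X_T}$. As the $\g_T$ are
acyclic in negative degrees,
\[
H^0(\T_X)=\ker\Big(\prod H^0(\g_\alpha)\to\prod H^0(\g_\ab)\Big)
=\mathrm{Der}_\C(\OO_X,\OO_X).
\]
So, for every tangent SELA, the hypothesis of Theorem~\ref{main} says
that $X$ has no nonzero global vector field. In that case $R_X$
pro-represents the deformation functor of $X$. It is therefore
independent, up to isomorphism, of the covering and of the tangent
SELA used to define it.

\end{document}
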